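# Estimating abundance from repeated counts with detection subject to unmodeled heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** N-mixture models estimate the size of animal populations from repeated counts of unmarked individuals. Their reliability is disputed, because detection probabilities vary between sites and visits in ways the analyst does not model. We determine how accurately mean abundance can be estimated when the joint distribution of the detection probabilities is left unspecified. For Poisson abundance, $n$ sites and any fixed number $J\ge2$ of visits, the minimax error is $n^{-\Theta(1/\log\log n)}$. Consistent estimation is therefore possible, but no estimator has a polynomial rate. For negative binomial abundance with variance-to-mean ratio $1+\theta$, the minimax error is polynomial, with an exponent of order $1/\log(2+1/\theta)$. A single estimator attains both rates, and the transition between them, without knowing $\theta$. Variation between sites alone, or between visits alone, leaves the rate $n^{-1/2}$ intact. The lower bound holds once the two are combined.

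## 1. Introduction

Wildlife monitoring relies on counts that miss some of the animals present. A low count may reflect a small population or poor detection, and the two explanations call for different management decisions. The N-mixture model of Royle (2004) separates them by visiting each site several times. It treats the counts as binomial thinnings of one latent abundance, so no animal has to be captured or marked.

In the basic model the detection probability is constant after adjustment for covariates. In the field it also depends on vegetation, weather and observers. Barker et al. (2018) argued that such uncontrolled variation undermines the method, and exhibited competing models whose data are hard to tell apart. Link et al. (2018) found that variation too small for goodness-of-fit tests to detect can cause large biases, and Knape et al. (2018) reported similar sensitivity. Kéry (2018), on the other hand, found the Poisson version of the model to be estimable across a large collection of bird surveys.

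These studies examine particular estimators under particular departures from the model. They leave open how well the best possible procedure can do when the form of the variation is unknown. We answer this question for the Poisson and negative binomial models, up to constant factors in the logarithm of the risk. The minimax error is $\exp\{-\Theta(\kappa_n)\}$, where

$$
\kappa_n=\kappa_n(\theta)=\frac{\log n}{\log\big(2+\min\{1/\theta,\ \log n\}\big)} .\tag{1}
$$

Here $\theta=0$ is the Poisson case, with $1/0=\infty$. The quantity $\kappa_n$ has the order of the largest abundance among the $n$ sites. To our knowledge, neither a rate of convergence nor a minimax lower bound was previously available for this problem.

### 1.1 Alternative approaches

The usual response to heterogeneous detection is to give it a parametric distribution, as in the beta-binomial model of Martin et al. (2011). Dennis et al. (2015) studied moment estimators and infinite maximum likelihood estimates for the parametric N-mixture model. These methods depend on a correct specification of detection. A recent preprint (arXiv:2612.21751) allows nonparametric detection laws, but it uses times of first detection and takes those laws to be common to all sites.

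Two older problems are related. Estimators of a binomial index are known to be unstable when the success probability is unknown (Hall, 1994). In capture–recapture studies, variation between individuals can make population size nonidentifiable (Link, 2003), although identifiability holds within suitable families (Holzmann et al., 2006). In our setting, detection varies between sites and visits and is shared by the individuals present.

Repeated measurements are often handled with the lemma of Kotlarski (1967), which requires independent errors. We allow arbitrary dependence between detection on different visits. Another strategy is to seek moment conditions that eliminate the heterogeneity exactly (Bonhomme, 2012) or approximately (Dhaene and Weidner, 2023). Our upper bound is in the spirit of the second approach. Its use of analytic functions to control a thinned distribution has precedents in Moitra and Saks (2013) and Polyanskiy et al. (2017). Our lower bound uses moment matching, as in Lepski et al. (1999) and Cai and Low (2011).

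### 1.2 Paper roadmap

Section 2 defines the model, treats each source of heterogeneity separately, and then states the main theorem and the estimator. Section 3 discusses consequences and limitations. Appendix A contains four lemmas, and Appendices B and C prove the upper and lower bounds.

## 2. Methods

Suppose that sites $i=1,\dots,n$ are each visited $J\ge2$ times. Site $i$ has abundance $N_i$ and detection probabilities $\mathbf P_i=(P_{i1},\dots,P_{iJ})$. Sites are independent, and we observe only the counts $Y_{ij}$ in the model

$$
\begin{aligned}
&N_i\sim\pi_{\lambda,\theta},\qquad \mathbf P_i\sim Q,\qquad N_i\text{ and }\mathbf P_i\text{ independent},\\
&Y_{ij}\mid N_i,\mathbf P_i\sim\text{Binomial}(N_i,P_{ij})\quad\text{independently over }j .
\end{aligned}\tag{2}
$$

The distribution $Q$ on $[0,1]^J$ is unknown. Dropping the site index, the abundance distribution is defined by

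$$
\mathbb E(1+t)^N=(1-\theta t)^{-\lambda/\theta},
$$

which is read as $e^{\lambda t}$ when $\theta=0$. It has mean $\lambda$ and variance $\lambda(1+\theta)$. Zero-inflated models are included, because a structurally empty site is equivalent to one with $\mathbf P=\mathbf 0$. In that case $\lambda$ is the mean abundance at the other sites.

Write $(x)_a=x(x-1)\cdots(x-a+1)$, and put

$$
f_a=\mathbb E(N)_a=\prod_{k=0}^{a-1}(\lambda+k\theta),\qquad
F(a,b)=\mathbb E[(N)_a(N)_b],\qquad
M(a,b)=\mathbb E[P_1^aP_2^b].
$$

The factorial moments of the first two counts are

$$
\mathbb E[(Y_1)_a(Y_2)_b]=M(a,b)F(a,b).\tag{3}
$$

### 2.1 Estimating abundance when detection depends on site or on visit

We begin with two simple cases, in which the unknown factor $M$ cancels from ratios of moments.

#### 2.1.1 Identifiability and rate of convergence

**Theorem 2.1.** *Let $\lambda>0$ and $\mathbb E[P_1P_2]>0$. Restrict model (2) by either of the following conditions:*

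- *(S.a) $P_1$ and $P_2$ are independent;*
- *(S.b) $P_1=P_2$.*

*In each restricted model, $(\lambda,\theta)$ is identifiable and has a moment estimator with error $O_p(n^{-1/2})$.*

*Proof.* We have $F(a,1)=f_{a+1}+af_a$ and $F(2,2)=f_4+4f_3+2f_2$. Under (S.a), with $h=(1+\theta)/\lambda$, equation (3) gives

$$
\frac{\mathbb E[Y_1Y_2]}{\mathbb EY_1\,\mathbb EY_2}=1+h,\qquad
\frac{\mathbb E[(Y_1)_2(Y_2)_2]}{\mathbb E(Y_1)_2\,\mathbb E(Y_2)_2}=1+4h+\frac{2h^2}{1+\theta/\lambda}.
$$

These ratios determine $h$ and $\theta/\lambda$, and hence $1/\lambda=h-\theta/\lambda$. Under (S.b),

$$
\frac{\mathbb E[(Y_1)_aY_2]}{\mathbb E(Y_1)_{a+1}}=1+\frac a{\lambda+a\theta},\qquad a=1,2 .
$$

In both cases $(\lambda,\theta)$ is a smooth function of finitely many moments, so the delta method applies. ∎

#### 2.1.2 Model intuition

For general $Q$ nothing cancels, but (3) still carries information. In the Poisson case,

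$$
\mathbb E[(Y_1)_aY_2]=(a+\lambda)\,\mathbb E[(\lambda P_1)^aP_2].
$$

If $P_1$ is bounded away from zero, the right side is defined for all real $a$ and vanishes only at $a=-\lambda$. We could therefore find $\lambda$ by extrapolating the factorial moments in their order. Only about $\kappa_n$ of them can be estimated, and extrapolation from $\kappa_n$ values has an error that is exponentially small in $\kappa_n$.

This calculation explains the rate but does not prove it. When $P_1$ can be small, moments of negative order need not exist. The proof below works at large positive orders and also handles unknown $\theta$.

### 2.2 Estimating abundance when detection depends on both site and visit

Fix $0<\lambda_0<\lambda_1$, $\theta_1>0$ and $\mu\in(0,1)$. Let $\mathcal H$ be the set of triples $(\lambda,\theta,Q)$ satisfying the following conditions:

- (H.a) $\lambda_0\le\lambda\le\lambda_1$;
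- (H.b) $0\le\theta\le\theta_1$;
- (H.c) $\mathbb E[P_1P_2]\ge\mu$.

Condition (H.c) excludes surveys that detect almost nothing. It imposes no smoothness or dependence structure on $Q$.

Call $Q$ *hierarchical* if $P_1,\dots,P_J$ are independent and identically distributed conditional on a latent site effect. This is the usual way to combine variation between sites with variation between visits.

**Theorem 2.2.** *There are positive constants $c$, $C$ and $n_0$, depending only on $\lambda_0,\lambda_1,\theta_1,\mu$, such that the following statements hold for all $n\ge n_0$ and $J\ge2$.*

*(i) For every $(\lambda,\theta,Q)\in\mathcal H$, the estimator of Section 2.3 satisfies*

$$
\mathbb E\big[\,|\hat\lambda-\lambda|+|\hat\theta-\theta|\,\big]\le\exp\{-c\,\kappa_n(\theta)\}.
$$

*(ii) For every $\theta\in[0,\theta_1]$ and every estimator $\check\lambda$, which may use the value of $\theta$,*

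$$
\sup_{(\lambda,Q):\,(\lambda,\theta,Q)\in\mathcal H}\mathbb E|\check\lambda-\lambda|\ge\exp\{-CJ\,\kappa_n(\theta)\}.
$$

*The bound in (ii) remains true when $Q$ is required to be hierarchical and supported on $[\sqrt\mu,1]^J$.*

For fixed $J$ and $\theta=0$, the minimax error is thus $n^{-\Theta(1/\log\log n)}$. For fixed $\theta>0$ and large $n$, it lies between $n^{-CJ/\log(2+1/\theta)}$ and $n^{-c/\log(2+1/\theta)}$.

Part (ii) is proved in Appendix C. Part (i) rests on a stability theorem, which says that agreement of the first $K$ moments forces the abundance parameters to agree up to an error exponentially small in $K$. For two triples in $\mathcal H$, with tildes marking the second, define

$$
\varepsilon_K=\max_{0\le k,l\le K}\frac{|\tilde M(k,l)\tilde F(k,l)-M(k,l)F(k,l)|}{F(k,l)} .\tag{4}
$$

**Theorem 2.3.** *There are an integer $L$ and a constant $C_*$, depending only on $\lambda_0,\lambda_1,\theta_1,\mu$, such that any two triples in $\mathcal H$ satisfy*

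$$
|\lambda-\tilde\lambda|+|\theta-\tilde\theta|\le e^{-a}+C_*^a\,\varepsilon_{La+1}
\qquad\text{for every integer }a\ge3 .
$$

The proof is in Appendix B. A difference equation for $F$ gives one linear relation between two quantities that measure the discrepancy between $Q$ and $\tilde Q$. We differentiate this relation in the order of the first moment. The derivative contains a term whose sign alternates with the order of the second moment. Isolating that term gives a second, independent relation, which forces both quantities to be small.

### 2.3 Inference

Let $p_{\lambda,\theta,Q}$ be the mass function of $(Y_1,Y_2)$, and let $\hat p$ be its empirical counterpart. We use a minimum distance estimator (Wolfowitz, 1957):

$$
(\hat\lambda,\hat\theta,\hat Q)\in\operatorname*{arg\,min}_{(\lambda,\theta,Q)\in\mathcal H}\|p_{\lambda,\theta,Q}-\hat p\|_1 .\tag{5}
$$

With the weak topology on $Q$, the set $\mathcal H$ is compact, and the criterion is continuous by Scheffé's lemma. A minimizer therefore exists. Since $\hat p$ takes countably many values, any choice of minimizer is measurable. The estimator requires no choice of moment order, because the integer $a$ in Theorem 2.3 enters only its analysis.

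## 3. Discussion

Theorem 2.2 makes the cost of unmodeled detection precise. With Poisson abundance and a fixed number of visits, guaranteeing a mean absolute error of $\delta$ requires

$$
\log n\asymp\log(1/\delta)\,\log\log(1/\delta),
$$

and a sample size of this form suffices. The number of sites grows faster than every power of $1/\delta$. This supports the concerns of Barker et al. (2018) and Link et al. (2018), and shows that no change of estimator can remove them. At the same time, two counts per site do permit uniformly consistent estimation.

Overdispersion in abundance improves the rate, because it produces a few large populations that make higher moments estimable. Additional visits help only to a limited extent. By part (ii), a polynomial rate in the Poisson model requires $J$ to grow at least in proportion to $\log\log n$.

### 3.1 Limitations

The theorem determines the order of the logarithm of the minimax risk, but not its leading constant. For negative binomial abundance it therefore gives the order of the polynomial exponent, and it excludes the rate $n^{-1/2}$ only when $\theta$ is small enough. The upper and lower bounds also differ in their dependence on $J$.

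We assume closed populations, no double counting, and detection probabilities that are independent of abundance. We have not studied the numerical performance of (5).

### 3.2 Conclusion

Unknown variation in detection between sites, or between visits, is compatible with the usual parametric rate. When both are present, the number of attainable digits of accuracy has the order $\kappa_n$ of the largest population sampled. Faster rates require further assumptions about detection or a different kind of data.

#### 3.2.1 Extensions and future work

The main remaining question is whether the factor $J$ in the lower bound is attainable. If it is, a number of visits of order $\log\log n$ would restore a polynomial rate for Poisson abundance. It would also be useful to obtain rates for abundance distributions outside the negative binomial family.

## Appendix A. Lemmas

Throughout the appendices, $C\ge1$ denotes a constant that depends only on $\lambda_0,\lambda_1,\theta_1,\mu$ and may change between occurrences. For a polynomial, $\|\cdot\|_1$ is the sum of the absolute values of its coefficients. Put $t_0=1/(2+2\theta_1)$.

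### A.1 Factorial moments

For complex $z$, using principal branches, define

$$
G_z(t)=\Big(\frac{1+t}{1-\theta t}\Big)^z(1-\theta t)^{-\lambda/\theta},
$$

$$
\Phi_z(t)=(\lambda+\theta z)G_{z+1}(t)=\sum_{b\ge0}\phi_b(z)t^b,\qquad
\Psi_z(t)=\partial_tG_z(t)=\sum_{b\ge0}\psi_b(z)t^b .
$$

The coefficients $\phi_b$ and $\psi_b$ are polynomials in $z$. Logarithmic differentiation gives

$$
\Psi_z=\Big(\frac z{1+t}+\frac{\lambda+\theta z}{1-\theta t}\Big)G_z,\qquad
\Phi_z=(1+t)\Psi_z-zG_z .\tag{6}
$$

**Lemma A.1.** *For integers $a,b\ge0$,*

$$
F(a+1,b)-F(a,b+1)=(b-a)F(a,b),\tag{7}
$$

$$
F(a+1,b)=f_a\,b!\,\phi_b(a),\qquad F(a,b+1)=f_a\,b!\,\psi_b(a).\tag{8}
$$

*For $b\ge1$,*

$$
F(a,b+1)=\{\lambda+a-b+\theta(a+b)\}F(a,b)+b\{\lambda+\theta(b-1)\}F(a,b-1).\tag{9}
$$

*There is a constant $C_0$, depending only on $\lambda_1$ and $\theta_1$, such that*

$$
|\phi_b(z)|+|\psi_b(z)|\le C_0^b\,|1+z/b|^{b+1}\qquad(b\ge1,\ \operatorname{Re}z\ge0).\tag{10}
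$$

*Proof.* Equation (7) follows from $(N)_{a+1}=(N)_a(N-a)$. Next,

$$
\sum_bF(a,b)\frac{t^b}{b!}=\mathbb E[(N)_a(1+t)^N]=(1+t)^a\frac{d^a}{dt^a}(1-\theta t)^{-\lambda/\theta}=f_aG_a(t),
$$

which gives (8). By (6), $(1+t)(1-\theta t)G_a'=(a+\lambda+\theta a+\lambda t)G_a$. Comparing coefficients gives (9).

On the circle $|t|=t_0b/(b+|z|)$, both $|t|$ and $\theta|t|$ are at most $1/2$. Hence

$$
|G_z(t)|\le\exp\{2(1+\theta)|z||t|+2\lambda|t|\}\le e^{b+\lambda_1}.
$$

On this circle, $|\Phi_z|+|\Psi_z|$ is therefore at most a constant times $(1+|z|)e^b$. Cauchy's estimate proves (10), since $1+|z|\le b(1+|z|/b)$ and $1+|z|/b\le\sqrt2\,|1+z/b|$ when $\operatorname{Re}z\ge0$. ∎

### A.2 Differentiating in the order of a moment

**Lemma A.2.** *Let $h$ be analytic with $|h|\le1$ on $\operatorname{Re}z>0$, and suppose that $|h(k)|\le\varepsilon$ for $k=1,\dots,K$. Then, for every integer $1\le a\le K$,*

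$$
|h'(a)|\le(a/K)^{2a}+8^K\varepsilon .
$$

*Proof.* Let $B(z)=\prod_{k=1}^K(k-z)/(k+z)$, and let $B_k$ be the same product without its $k$th factor. Then

$$
\frac1{|B_k(k)|}=\frac12\binom{K+k}k\binom Kk,\qquad
S:=\sum_{k=1}^K\frac1{|B_k(k)|}\le\frac{8^K}2 .
$$

The function $g(z)=\sum_kh(k)B_k(z)/B_k(k)$ agrees with $h$ at $1,\dots,K$ and is bounded by $\varepsilon S$ on the half-plane. Cauchy's estimate gives $|g'(a)|\le\varepsilon S$.

The function $(h-g)/B$ is analytic. Since $|B|\to1$ at the boundary of the half-plane and at infinity, the maximum principle bounds it by $1+\varepsilon S$. Finally,

$$
|B'(a)|=\frac{|B_a(a)|}{2a}\le\binom Ka^{-2}\le(a/K)^{2a}.
$$

Thus $|h'(a)|\le\varepsilon S+(a/K)^{2a}(1+\varepsilon S)$, which proves the lemma. ∎

### A.3 A separating polynomial

Let $D=\{w:|w-1/(2t_0)|\le1/(2t_0)\}$. This disc contains $q/t$ whenever $q\in[0,1]$ and $\operatorname{Re}t=t_0$.

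We use Mergelyan's theorem (Rudin, 1987, Theorem 20.5). If a compact subset of $\mathbb C$ has connected complement, then every function continuous on the set and analytic in its interior is a uniform limit of polynomials there.

**Lemma A.3.** *For each $\eta\in(0,1)$ there are an integer $d\ge1$ and a number $\Gamma\ge1$, depending only on $\eta$ and $\theta_1$, with the following property. For every integer $a\ge1$ there is a polynomial $\Pi$ of degree at most $2da$, with $\|\Pi\|_1\le\Gamma^a$, such that*

$$
|\Pi|\le(8\eta)^a\text{ on }D,\qquad
|1-\Pi|\le(8\eta)^a\text{ on }[-1,-\eta],\qquad
|1-\Pi|\le16^a\text{ on }[-\eta,0].
$$

*Proof.* Consider the continuous function on $D\cup[-1,0]$ that equals $0$ on $D$, equals $1$ on $[-1,-\eta]$, and is linear on $[-\eta,0]$. By Mergelyan's theorem, a polynomial $h$ of some degree $d$ approximates it within $\eta$. We apply the standard binomial amplification

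$$
\Pi=\sum_{k=a+1}^{2a}\binom{2a}kh^k(1-h)^{2a-k}.
$$

Each term of $\Pi$ contains the factor $h^a$. Each term of the complementary sum $1-\Pi$ contains $(1-h)^a$. Since $|h|,|1-h|\le2$ on $D\cup[-1,0]$, the three bounds follow. We may take $\Gamma=(1+2\|h\|_1)^2$. ∎

### A.4 Perturbing the moments of a uniform distribution

**Lemma A.4.** *Let $\nu$ be uniform on a cube in $\mathbb R^r$ with center in $[0,1]^r$ and half-width $w\le1$. For multi-indices $|\beta|\le m$, let $e_\beta$ be real numbers with*

$$
e_0=0,\qquad |e_\beta|\le\Big(\frac w{20(r+1)}\Big)^m .
$$

*Then there is a probability measure on the cube, depending continuously on the $e_\beta$, whose moments are $\int x^\beta d\nu+e_\beta$ for all $|\beta|\le m$.*

*Proof.* The Legendre polynomial of degree $k$, normalized for the uniform distribution on $[-1,1]$, is bounded there by $\sqrt{2k+1}\le2^k$. The three-term recurrence shows that its coefficient norm is at most $5^k$. The orthonormal product polynomials $\ell_\beta$ for $\nu$, with $|\beta|\le m$, therefore satisfy $|\ell_\beta|\le2^m$ on the cube and $\|\ell_\beta\|_1\le(10/w)^m$. There are at most $(r+1)^m$ of them.

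Let $\Lambda$ be the linear functional with $\Lambda(x^\beta)=e_\beta$, and put $h=\sum_\beta\Lambda(\ell_\beta)\ell_\beta$. Then $\int x^\beta h\,d\nu=e_\beta$ and $|h|\le1$. The measure $(1+h)\nu$ has the required properties. ∎

## Appendix B. Proof of the upper bound

### B.1 Proof of Theorem 2.3

Let $\eta\in(0,1)$, take $d$ and $\Gamma$ from Lemma A.3, and let $L\ge6+2d$ be an integer. We choose $\eta$ and $L$ at the end. The constants $C$ do not depend on $\eta,d,\Gamma,L$ or $a$. Write $\varepsilon=\varepsilon_{La+1}$.

**Step 1: a first relation.** For integers $b\ge1$, the function $M(z,b)=\mathbb E[P_1^zP_2^b]$ is analytic on $\operatorname{Re}z>0$, with the convention $0^z=0$. Define

$$
\begin{aligned}
U(z,b)&=\tilde M(z,b+1)\{M(z+1,b)\tilde M(z,b)-M(z,b)\tilde M(z+1,b)\},\\
V(z,b)&=\tilde M(z+1,b)\{M(z,b+1)\tilde M(z,b)-M(z,b)\tilde M(z,b+1)\},\\
W_b(z)&=U(z,b)\phi_b(z)-V(z,b)\psi_b(z).
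\end{aligned}
$$

A product of moment functions is the moment function of a multiplicative convolution. Hence

$$
U(z,b)=\int p^zq^b\,\sigma_U(dp,dq),\qquad V(z,b)=\int p^zq^b\,\sigma_V(dp,dq)\tag{11}
$$

for signed measures $\sigma_U,\sigma_V$ on $[0,1]^2$, each of total variation at most $2$.

At integer arguments, put $R=\tilde F/F$ and $M^*=\tilde MR$. By (4), $|M^*-M|\le\varepsilon$ when both arguments are at most $La+1$. Applying (7) to both $F$ and $\tilde F$ gives

$$
\{R(k+1,b)-R(k,b)\}F(k+1,b)=\{R(k,b+1)-R(k,b)\}F(k,b+1).\tag{12}
$$

Let $U^*$ and $V^*$ be defined as $U$ and $V$, with $M^*$ in place of $M$. They equal the two expressions in braces in (12), each multiplied by $\tilde M(k,b)\tilde M(k+1,b)\tilde M(k,b+1)$. By (8), $U^*(k,b)\phi_b(k)=V^*(k,b)\psi_b(k)$. Since $|U-U^*|$ and $|V-V^*|$ are at most $2\varepsilon$,

$$
|W_b(k)|\le2\varepsilon\{\phi_b(k)+\psi_b(k)\},\qquad1\le k,b\le La .\tag{13}
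$$

For $b>a$, equations (7) and (8) give $\phi_b(a)>\psi_b(a)>0$. Therefore

$$
|U(a,b)|\le|V(a,b)|+4\varepsilon,\qquad a<b\le La .\tag{14}
$$

**Step 2: the derivative is small.** By (10), (11) and (13), Lemma A.2 applies, with $K=La$, to

$$
h(z)=\frac{W_b(z)}{2C_0^b(1+z/b)^{b+1}} .
$$

For $a\le b\le La$ we obtain

$$
|W_b'(a)|\le C^b\{|h'(a)|+|h(a)|\}\le C^b\big(L^{-2a}+8^{La}\varepsilon\big).\tag{15}
$$

**Step 3: isolating the alternating term.** Fix an integer $b$ with $2a+2\le b\le6a$. On the half-plane $\operatorname{Re}t\le t_0$ we have $|1-\theta t|\ge1/2$ and $|(1-\theta t)^{-\lambda/\theta}|\le e^{\lambda_1}$.

Because $a$ is an integer, $\Phi_a$ and $\Psi_a$ are analytic on a neighborhood of this half-plane. The derivatives $\partial_z\Phi_z$ and $\partial_z\Psi_z$ at $z=a$ equal

$$
\Phi_a(t)\log(1+t)\qquad\text{and}\qquad\Psi_a(t)\log(1+t),
$$

respectively, plus functions analytic on that neighborhood. All four functions are bounded by $C^a(1+|t|)^{a+2}$ on the half-plane cut along $(-\infty,-1]$.

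Let $Z$ be one of these four functions, and let $m\ge b$. In Cauchy's formula for the $m$th Taylor coefficient of $Z$, expand the contour to the boundary of the cut half-plane. The arcs at infinity contribute nothing, since $m>a+2$. The coefficient is therefore

$$
\frac1{2\pi i}\int_{\operatorname{Re}t=t_0}Z(t)\,t^{-m-1}dt,
$$

plus, for the two derivatives, the respective contributions of the cut:

$$
-(-1)^m\int_1^\infty\Phi_a(-s)s^{-m-1}ds,\qquad
-(-1)^m\int_1^\infty\Psi_a(-s)s^{-m-1}ds .
$$

Insert these formulas and (11) into $W_m'=(\partial_zU)\phi_m+U\phi_m'-(\partial_zV)\psi_m-V\psi_m'$. This gives

$$
W_{b+j}'(a)=\int_Dw^j\,\nu_+(dw)+\int_{[-1,0]}w^j\,\nu_-(dw),\qquad j\ge0,\tag{16}
$$

for measures $\nu_\pm$ that do not depend on $j$. The complex measure $\nu_+$ collects the integrals over the line, through the map $w=q/t$. Its total variation is at most $C^a$, because $|p^a\log p|\le1$, $|t|\ge t_0$ on the line, and $a+3\le b\le6a$. The measure $\nu_-$ is the image under $w=-q/s$ of

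$$
-(-1)^bp^aq^bs^{-b-1}\{\Phi_a(-s)\,\sigma_U(dp,dq)-\Psi_a(-s)\,\sigma_V(dp,dq)\}\,ds,\qquad s\ge1 .
$$

We have $|\Phi_a(-s)|+|\Psi_a(-s)|\le C^as^{a+1}$ and $q^bs^{a-b}\le(q/s)^as^{-2}$. Consequently

$$
|\nu_-|([-1,0])\le C^a,\qquad|\nu_-|([-\eta,0])\le(C\eta)^a .
$$

Let $\Pi(w)=\sum_j\Pi_jw^j$ be the polynomial of Lemma A.3. By (16),

$$
\nu_-([-1,0])=\sum_j\Pi_jW_{b+j}'(a)-\int\Pi\,d\nu_++\int(1-\Pi)\,d\nu_- .
$$

The last two terms are each at most $(C\eta)^a$ in absolute value. In the sum, $b+j\le(6+2d)a\le La$, so (15) applies. Hence there is a number $\Gamma_1\ge1$, depending on $\eta$ but not on $L$ or $a$, such that

$$
|\nu_-([-1,0])|\le C^a\omega,\qquad
\omega:=\eta^a+\Gamma_1^a\big(L^{-2a}+8^{La}\varepsilon\big).\tag{17}
$$

Note that $\varepsilon\le\omega$.

**Step 4: a second relation.** For $s\ge1$, put

$$
H(s)=(-1)^aG_a(-s)=\Big(\frac{s-1}{1+\theta s}\Big)^a(1+\theta s)^{-\lambda/\theta},\qquad
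I_m=\int_1^\infty H(s)s^{-m-1}ds .
$$

The left side of (17) equals $|U(a,b)\phi^*-V(a,b)\psi^*|$, where

$$
\phi^*=(-1)^{a+1}\int_1^\infty\Phi_a(-s)s^{-b-1}ds,\qquad
\psi^*=(-1)^{a+1}\int_1^\infty\Psi_a(-s)s^{-b-1}ds .
$$

The definition of $\Phi_a$ shows that $\phi^*\ge0$. We have $(-1)^{a+1}\Psi_a(-s)=H'(s)$, and by (6), $(-1)^{a+1}\Phi_a(-s)=(1-s)H'(s)+aH(s)$. Integration by parts gives

$$
\psi^*=(b+1)I_{b+1},\qquad\phi^*=\psi^*-(b-a)I_b .
$$

Since $I_b\ge I_{b+1}$, it follows that

$$
0\le\frac{\phi^*}{\psi^*}\le\frac{a+1}{b+1}\le\frac12 .
$$

Restricting the integral for $I_{b+1}$ to $[2,3]$ shows that $\psi^*\ge C^{-a}$. Thus (17) yields $|V(a,b)|\le\frac12|U(a,b)|+C^a\omega$. Combining this with (14), we obtain

$$
|V(a,b)|\le C^a\omega,\qquad2a+2\le b\le6a .\tag{18}
$$

**Step 5: recovering the parameters.** Put $\Delta_\lambda=\lambda-\tilde\lambda$ and $\Delta_\theta=\theta-\tilde\theta$. We claim that

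$$
|\Delta_\lambda|+|\Delta_\theta|\le C^a\omega .\tag{19}
$$

The left side is bounded by (H.a) and (H.b). We may therefore assume that $\omega\le C_1^{-a}$, for a sufficiently large constant $C_1$ depending only on $\lambda_0,\lambda_1,\theta_1,\mu$.

By (H.c) and Jensen's inequality, $M(k,l)$ and $\tilde M(k,l)$ are at least $\mu^{\max(k,l)}$. For $b$ as in (18), this gives $R(a,b)\ge M^*(a,b)\ge\mu^b/2$. The expression for $V^*$ in Step 1 and (18) then imply

$$
\Big|\frac{R(a,b+1)}{R(a,b)}-1\Big|\le C^a\omega\le\frac12 .\tag{20}
$$

Take $b\in\{3a,6a\}$. Since $a\ge3$, the bound (20) holds at both $b-1$ and $b$. Put $u=bF(a,b-1)/F(a,b)>0$. Equation (9) reads

$$
\frac{F(a,b+1)}{F(a,b)}=\lambda+a-b+\theta(a+b)+u\{\lambda+\theta(b-1)\},
$$

and this quantity is at most $Ca(1+u)$. By (20), replacing $F$ with $\tilde F$ changes both the left side and $u$ by factors within $C^a\omega$ of one. Subtract the corresponding equation for the second triple and divide by $1+u$. This gives

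$$
|\Delta_\lambda+\tau_b\Delta_\theta|\le C^a\omega,\qquad
\tau_b=\frac{a+b+u(b-1)}{1+u}\in[b-1,\,a+b].
$$

Since $\tau_{3a}\le4a$ and $\tau_{6a}\ge6a-1$, the two inequalities together prove (19).

Finally, with $C$ as in (19), choose $\eta$ so that $C\eta\le1/(2e)$. Then choose $L\ge6+2d$ so that $C\Gamma_1L^{-2}\le1/(2e)$. The theorem follows with $C_*=C\Gamma_18^L$. ∎

### B.2 Proof of Theorem 2.2(i)

From now on $L$ is fixed, and constants may depend on it. Uniformly over $\mathcal H$ we have $\mathbb E(1+t_0)^N\le e^{\lambda_1}$, so $\mathbb EN^{2s}\le(Cs)^{2s}$ for integers $s\ge1$.

Let $p$ and $\tilde p$ be the mass functions of $(Y_1,Y_2)$ under two triples. For $s=k+l\ge1$, equation (3) and the Cauchy–Schwarz inequality give

$$
|\tilde M(k,l)\tilde F(k,l)-M(k,l)F(k,l)|\le(Cs)^s\|p-\tilde p\|_1^{1/2}.
$$

In addition,

$$
F(k,l)\ge f_s\ge\max\{\lambda_0^s,\ \lambda_0\theta^{s-1}(s-1)!\}\ge C^{-s}\max\{1,\theta s\}^s .
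$$

It follows that

$$
\varepsilon_K\le\big[C(2+\min\{K,1/\theta\})\big]^{2K}\,\|p-\tilde p\|_1^{1/2}.\tag{21}
$$

Now let $p$ be the true mass function and $\tilde p$ the one fitted in (5), so that $\|p-\tilde p\|_1\le2\|\hat p-p\|_1$. Since $p(y_1,y_2)\le e^{\lambda_1}(1+t_0)^{-\max(y_1,y_2)}$,

$$
\mathbb E\|\hat p-p\|_1\le\sum_y\sqrt{p(y)/n}\le Cn^{-1/2}.
$$

Let $\ell\ge\log2$ be the denominator in (1). For every integer $a\ge3$ with $La+1\le\log n$, Theorem 2.3, (21) and Jensen's inequality give

$$
\mathbb E\big[\,|\hat\lambda-\lambda|+|\hat\theta-\theta|\,\big]\le e^{-a}+e^{Ca\ell}\,n^{-1/4}.
$$

Take $a=\lfloor c_1\kappa_n\rfloor$ for a sufficiently small constant $c_1>0$. Because $\kappa_n\to\infty$ uniformly in $\theta$, this choice is admissible for all large $n$. The second term is then at most $n^{-1/8}$. Since $\kappa_n\le\log n/\log2$, the sum is at most $e^{-c\kappa_n}$ for large $n$. ∎

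## Appendix C. Proof of the lower bound

We prove Theorem 2.2(ii) by comparing $\lambda=\lambda_0$ with $\tilde\lambda=\lambda_0+\delta$ at the same $\theta$. Suppose that detection distributions can be chosen so that the two laws of $(Y_1,\dots,Y_J)$ are within total variation distance $2n^{-2}$. The laws of the whole sample are then within $2/n$, and every estimator satisfies

$$
\mathbb E|\check\lambda-\lambda|+\tilde{\mathbb E}|\check\lambda-\tilde\lambda|\ge\delta(1-2/n).\tag{22}
$$

It therefore suffices to construct such a pair with $e^{-CJ\kappa_n}\le\delta\le\lambda_1-\lambda_0$. Put $x=\min\{1/\theta,\log n\}$ and $x_0=\{e(\lambda_1+1)\}^6$.

If $x<x_0$, take $\delta=n^{-2}$ and perfect detection in both models. We can obtain $\tilde N$ by adding to $N$ an independent variable with distribution $\pi_{\delta,\theta}$, which is nonzero with probability at most $\delta$. In this case $\kappa_n\ge\log n/\log(2+x_0)$, so the pair has the required properties.

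Suppose from now on that $x\ge x_0$, and put $K=\lceil6\log n/\log x\rceil$. For large $n$ we have $\sqrt x\le K\le C\kappa_n$. For either abundance distribution,

$$
\mathbb P(N>K)\le\frac{f_K}{K!}\le\{e(\lambda_1/K+\theta)\}^K\le x^{-K/3}\le n^{-2}.\tag{23}
$$

We will make the two models agree exactly conditional on $N\le K$.

For $\mathbf k\in\{0,\dots,K\}^J$, let

$$
F_K(\mathbf k)=\mathbb E\Big[\prod_{j=1}^J(N)_{k_j}\ \Big|\ N\le K\Big].
$$

This quantity is positive and symmetric in $\mathbf k$. The derivative of $\log\pi_{\lambda,\theta}(m)$ with respect to $\lambda$ is

$$
\sum_{k=0}^{m-1}\frac1{\lambda+k\theta}-\frac{\log(1+\theta)}\theta\ \in[-1,\ m/\lambda_0],
$$

where the last fraction is $1$ at $\theta=0$. Hence, whenever $\delta K\le1$,

$$
|F_K(\mathbf k)/\tilde F_K(\mathbf k)-1|\le C\delta K .\tag{24}
$$

We next construct the variation between visits. Let $m_1,\dots,m_K$ be the first $K$ moments of the uniform distribution on $[\sqrt\mu,1]$, and put

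$$
w=\Big(\frac{1-\sqrt\mu}{80}\Big)^K,\qquad\mathcal C=\prod_{k=1}^K[m_k-w,\ m_k+w].
$$

Apply Lemma A.4 in dimension one and degree $K$. For each $\mathbf v\in\mathcal C$ it gives a distribution $G_{\mathbf v}$ on $[\sqrt\mu,1]$ whose first $K$ moments are $v_1,\dots,v_K$.

We use $\mathbf v$ as the site effect. Let $\nu$ be uniform on $\mathcal C$, and set $Q=\int G_{\mathbf v}^{\otimes J}\,\nu(d\mathbf v)$. With $v_0=1$, the moments of $Q$ are

$$
M(\mathbf k)=\mathbb E\prod_jP_j^{k_j}=\int\prod_jv_{k_j}\,\nu(d\mathbf v)\ \in[0,1].
$$

Up to permutation, the indices $\mathbf k$ correspond one-to-one to the monomials in $\mathbf v$ of degree at most $J$. Assign to the monomial corresponding to $\mathbf k$ the perturbation

$$
e_{\mathbf k}=M(\mathbf k)\{F_K(\mathbf k)/\tilde F_K(\mathbf k)-1\}.
$$

This is well defined by symmetry, and $e_{\mathbf 0}=0$. Take $\delta=e^{-C_2JK}$ for a sufficiently large constant $C_2$. By (24),

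$$
|e_{\mathbf k}|\le\Big(\frac w{20(K+1)}\Big)^J .
$$

Lemma A.4, now in dimension $K$ and degree $J$, gives a distribution $\tilde\nu$ on $\mathcal C$ with the perturbed moments. Set $\tilde Q=\int G_{\mathbf v}^{\otimes J}\,\tilde\nu(d\mathbf v)$. Both $Q$ and $\tilde Q$ are hierarchical and supported on $[\sqrt\mu,1]^J$, so both satisfy (H.c). By construction,

$$
\tilde M(\mathbf k)\tilde F_K(\mathbf k)=M(\mathbf k)F_K(\mathbf k)\qquad\text{for all }\mathbf k\in\{0,\dots,K\}^J .
$$

Conditional on $N\le K$, the counts lie in $\{0,\dots,K\}^J$, and these factorial moments determine their distribution. The two conditional distributions therefore coincide. By (23), the unconditional distributions are within total variation distance $2n^{-2}$. Since $K\le C\kappa_n$, and $\delta\le\lambda_1-\lambda_0$ for large $n$, inequality (22) completes the proof. ∎
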